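\documentclass[12pt,reqno,oneside]{amsproc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\setlist[enumerate]{label=(\alph*),itemsep=4pt,topsep=6pt}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathsf{C}}
\newcommand{\cD}{\mathsf{D}}
\newcommand{\cE}{\mathsf{E}}
\newcommand{\cG}{\mathsf{G}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Gpd}{\mathsf{Gpd}}
\newcommand{\Gat}{\mathsf{Gat}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\wT}{\widetilde{T}}
\newcommand{\id}{\mathrm{id}}
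\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Ord}{Ord}

\title[Bar constructions as orbit spaces]{Bar constructions of weakly cartesian monads as orbit spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The bar construction of an algebra for a cartesian monad is the nerve of a category. When the functor and the multiplication are only weakly cartesian, Constantin, Fritz, Perrone and Shapiro showed that it is inner span complete. We determine its full compositional structure. Every countable bar construction of this kind consists of the isomorphism classes of chains in a possibly non-unital category, and as a semi-simplicial set it is the quotient of the order complex of a poset by a group action. Uncountable ones are directed unions of such quotients, and conversely every such quotient occurs inside a bar construction. We characterize the countable quotients by a completeness condition over finite posets. This condition provides new fillers, and it cannot be expressed by squares in $\Delta$ together with finitely many filler conditions. The same method shows that a countable finitary monad on sets is weakly cartesian if and only if it is obtained from a cartesian $2$-monad on groupoids by taking isomorphism classes. Such monads thus behave like symmetric operads whose arities are Stone spaces.
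\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Weak pullbacks appear whenever a pullback is divided by symmetries. If a group acts on a pullback square of sets, then two orbits which match over the base can still be glued, but the result depends on a choice of representatives. The same happens when a homotopy pullback of groupoids is replaced by its square of isomorphism classes. This mechanism accounts for the best understood weakly cartesian monads, those presented by symmetric operads: they are obtained from cartesian $2$-monads on groupoids by passing to isomorphism classes~\cite{WeberOperads,GHK}. The definition of a weakly cartesian monad, however, only asks that certain elements exist, and it does not mention any symmetries.

The difference matters for the \emph{partial evaluations} of Fritz and Perrone~\cite{FP}, which are the edges in the bar construction of an algebra for a monad. For a cartesian monad, they are the morphisms of a category. Many monads of interest, such as those for commutative monoids, semilattices and probability distributions, only satisfy the weaker condition known as BC, and one would like to know what takes the place of this category. Constantin, Fritz, Perrone and Shapiro showed that the bar construction need not be a quasicategory~\cite{CFPSbar}. They introduced \emph{inner span complete} simplicial sets~\cite{CFPS} and proved that bar constructions of BC monads belong to this class~\cite{CFPSbar}. This left open whether inner span completeness describes all of the structure, and why composites fail to be unique.

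In this paper, we answer both questions by showing that symmetries are always responsible. Subject to countability, the partial evaluations of any BC monad are the isomorphism classes of morphisms in a possibly non-unital category, and we characterize exactly the compositional structures that occur.

We begin in Section~\ref{sec:generic} by constructing the symmetries. A BC monad need not have generic factorizations in the sense of Joyal and Weber~\cite{Joyal,WeberGeneric}, but a Fra\"iss\'e construction supplies a substitute in the category of towers. The resulting generic maps are closed under Kleisli composition (Proposition~\ref{generic_compose}). In Section~\ref{sec:category}, we identify the simplices of the bar construction with isomorphism classes of chains of generic maps (Theorem~\ref{bar_orbit}). This works for BC monads on any category with weak pullbacks. It describes the whole bar construction when that is countable, and a directed family of simplicial subsets covering it in general (Corollary~\ref{bar_local}).

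Section~\ref{sec:posets} contains the characterization, Theorem~\ref{main}. We use the word \emph{sector} for the simplicial analogue of a non-unital subcategory. For a countable semi-simplicial set $X$, we prove that $X$ is a sector of the bar construction of a BC monad if and only if
\[
	X \;\cong\; \Ord(P)/G
\]
for a group $G$ acting on a poset $P$ with order complex $\Ord(P)$. This in turn holds if and only if $X$ is \emph{poset complete}, a condition that extends inner span completeness from finite chains to finite posets.

In Section~\ref{sec:fillers}, we measure the gap between the two completeness conditions. Theorem~\ref{new_fillers} provides new fillers in all bar constructions of BC monads. One of them is a form of the associative law, and it does not follow from any completeness conditions for squares in $\Delta$ that these bar constructions share (Theorem~\ref{no_squares}). Adding finitely many filler conditions does not close the gap, even in dimension four (Theorem~\ref{no_finite}).

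Section~\ref{sec:lifts} turns to the monads themselves. Clementino, Hofmann and Janelidze began a systematic study of which algebraic theories have weakly cartesian monads~\cite{CHJ}. Theorem~\ref{lift} gives a structural answer: a countable finitary monad on $\Set$ is weakly cartesian if and only if it comes from a cartesian $2$-monad on groupoids. Arbitrary finitary weakly cartesian monads are the directed unions of these, and countability cannot be omitted from the theorem. We close in Section~\ref{sec:examples} with examples, which include the distribution monad and all quasicategories.

Several of the ingredients are known. Lemma~\ref{fraisse} is Fra\"iss\'e's construction~\cite{Fraisse}, in the projective and categorical forms of Irwin and Solecki~\cite{IS} and Kubi\'s~\cite{Kubis}. Functors which weakly preserve \emph{wide} pullbacks were described by group actions in~\cite{Joyal,AV}, and Dobbertin's representation of countable refinement monoids~\cite{Dobbertin} amounts to such a description for functors of monoid-valued measures. For symmetric operads, the groupoid-valued bar construction is studied in~\cite{KW}. Quotients of nerves of posets are studied in~\cite{BK}. The proof of Theorem~\ref{no_finite} adapts Monk's use of Ramsey's theorem in algebraic logic~\cite{Monk}.

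\subsection*{Monads and bar constructions}

A commutative square is a \emph{weak pullback} if every cone over its cospan factors through it, not necessarily uniquely. A natural transformation is \emph{weakly cartesian} if its naturality squares are weak pullbacks. Following~\cite{CHJ,CFPSbar}, a monad $(T,\eta,\mu)$ is \emph{BC} if $T$ preserves weak pullbacks and $\mu$ is weakly cartesian. It is \emph{weakly cartesian} if $\eta$ is weakly cartesian as well.

Let $T$ be a monad on a locally small category $\cE$, let $e : TA \to A$ be an algebra, and let $Z$ be an object. The \emph{bar construction} is the simplicial set $X_n = \cE(Z,T^{n+1}A)$, whose operators on $X_n$ are induced by
\[
	d_0 = T^n e, \qquad d_i = T^{n-i}\mu_{T^{i-1}A} \quad (1 \le i \le n), \qquad s_i = T^{n-i+1}\eta_{T^iA}.
\]
For $\cE = \Set$ we take $Z = 1$ unless stated otherwise. We speak of a \emph{BC bar construction} if $\cE$ has weak pullbacks and $T$ is BC.

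A category is \emph{countable} if it has countably many morphisms, and a simplicial set is countable if it has countably many simplices. A finitary monad on $\Set$ is countable if it takes finite sets to countable sets.

\subsection*{Simplicial terminology}

A \emph{semi-simplicial set} is a presheaf on the category of coface maps in $\Delta$, and every simplicial set has an underlying one. It is \emph{inner span complete} if it sends those squares of coface maps which are pushouts in $\Delta$ to weak pullbacks~\cite[Definition~5.2]{CFPS}.

For a poset $P$, we write $N(P)$ for the nerve and $\Ord(P)$ for the semi-simplicial set of strict chains $p_0 < \cdots < p_n$. Simplicial maps out of $N(P)$ are the same as semi-simplicial maps out of $\Ord(P)$. If a group $G$ acts on $P$, we call the levelwise quotient $\Ord(P)/G$ an \emph{orbit complex}.

\begin{defn}
	Let $X$ be a semi-simplicial set, $V$ a set of vertices, and $M$ a set of edges with endpoints in $V$. Suppose that every $2$-simplex $x$ with $d_0x, d_2x \in M$ has $d_1x \in M$. The \emph{sector} determined by $V$ and $M$ consists of the simplices all of whose vertices are in $V$ and all of whose edges are in $M$.
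\end{defn}

A full simplicial subset is a sector, and $\Ord(P)/G$ is a sector of $N(P)/G$. Preimages of sectors are sectors, and so are sectors of sectors.

\section{Generic elements and generic factorizations}
\label{sec:generic}

\subsection*{Generic elements}

A \emph{tower} in a category $\cD$ is a diagram $K = (K_0 \leftarrow K_1 \leftarrow \cdots)$. Towers form a full subcategory $\widehat{\cD}$ of the category of pro-objects, with
\[
	\widehat{\cD}(K,L) = \lim_j \operatorname*{colim}_i \cD(K_i,L_j).
\]
We identify $\cD$ with the constant towers, and extend a functor $F : \cD \to \Set$ to $\widehat{\cD}$ by $FK = \lim_i FK_i$. We say that $F$ has \emph{amalgamation} if, whenever $Fp(y) = Fp'(y')$ for a cospan $p,p'$ in $\cD$, there are a commutative square $pq = p'q'$ and an element $w$ with $Fq(w) = y$ and $Fq'(w) = y'$.

\begin{defn}
	An element $g \in FK$ is \emph{generic} if for all $p : R \to S$ in $\cD$, all $a : K \to S$ and all $y \in FR$ with $Fp(y) = Fa(g)$, there is $b : K \to R$ with $pb = a$ and $Fb(g) = y$.
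\end{defn}

Here $p$ ranges only over $\cD$, not over $\widehat{\cD}$. The next lemma is standard~\cite{Kubis}, and we prove it in the form that we need.

\begin{lemma}\label{fraisse}
	Let $\cD$ be countable, and let $F : \cD \to \Set$ have countable values and amalgamation. Let $S$ be an object of $\cD$.
	\begin{enumerate}
		\item Every $x \in FS$ equals $Fa(g)$ for some generic $g \in FK$ and some $a : K \to S$.
		\item If $Fa(g) = Fa'(g')$ in $FS$ for generic $g \in FK$ and $g' \in FK'$, then there is an isomorphism $\varphi : K \to K'$ with $a'\varphi = a$ and $F\varphi(g) = g'$.
	\end{enumerate}
\end{lemma}

\begin{proof}
	(a) We construct $K_i$ and $g_i \in FK_i$ recursively, starting from $K_0 = S$ and $g_0 = x$. A \emph{task} at level $i$ is a map $q : W \to K_i$ in $\cD$ together with $w \in FW$ such that $Fq(w) = g_i$. Each level has countably many tasks, so we can arrange for every task at level $i$ to be considered at some step $j \ge i$. At that step, we obtain $(K_{j+1},g_{j+1})$ by amalgamating $(W,w)$ with $(K_j,g_j)$ over $K_i$.

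	To see that $g = (g_i)$ is generic, let $(p,a,y)$ be as in the definition, with $a$ represented on $K_i$. Amalgamating $(K_i,g_i)$ with $(R,y)$ gives a task $(W,w)$ together with a map $W \to R$. If this task is considered at step $j$, then $K_{j+1} \to W \to R$ represents the required $b$.

	(b) Represent $a$ by $a_0 : K_{i_0} \to S$. Since $g'$ is generic, $a'$ lifts along $a_0$ to a map $K' \to K_{i_0}$ carrying $g'$ to $g_{i_0}$. Represent it by $\beta_0 : K'_{j_0} \to K_{i_0}$. Since $g$ is generic, the projection $K \to K_{i_0}$ lifts along $\beta_0$ to a map carrying $g$ to $g'_{j_0}$. Represent this by $\gamma_0 : K_{i_1} \to K'_{j_0}$, with $i_1 > i_0$ so large that $\beta_0\gamma_0$ is a structure map of $K$. Continuing in alternation, we get a tower
	\[
		K_{i_0} \xleftarrow{\beta_0} K'_{j_0} \xleftarrow{\gamma_0} K_{i_1} \xleftarrow{\beta_1} K'_{j_1} \xleftarrow{\gamma_1} \cdots
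	\]
	which respects the elements $g_i$ and $g'_j$, and in which any two successive maps compose to a structure map of $K$ or $K'$. The $\gamma_k$ define $\varphi$, and the $\beta_k$ define its inverse. Finally, $a'\varphi$ is represented by $a_0\beta_0\gamma_0$, so it equals $a$.
\end{proof}

\subsection*{Generic Kleisli maps}

Now let $T$ be a BC monad on a countable category $\cE$ with weak pullbacks. Applied levelwise, $T$ is also a monad on $\widehat{\cE}$. For any tower $B$, the functor $\widehat{\cE}(B,-) = \operatorname{colim}_i \cE(B_i,-)$ sends weak pullbacks in $\cE$ to weak pullbacks of sets, because a cone with apex $B$ is represented by a cone with apex some $B_i$. Hence
\[
	F_B = \widehat{\cE}(B,T-) \: : \: \cE \longrightarrow \Set
\]
has amalgamation. Its values are countable, and $F_BK = \widehat{\cE}(B,TK)$ for every tower $K$. We call a map $B \to TK$ \emph{generic} if it is a generic element of $F_B$. This property is invariant under isomorphisms of $B$ and of $K$, and Lemma~\ref{fraisse} takes the following form.

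\begin{cor}\label{factorization}
	For $B \in \widehat{\cE}$ and $S \in \cE$, every map $B \to TS$ factors as
	\[
		B \xrightarrow{\;g\;} TK \xrightarrow{\;Ta\;} TS
	\]
	with $g$ generic. Any two such factorizations differ by an isomorphism of $K$.
\end{cor}

The isomorphism need not be unique, and this is where the symmetries come from. We write $h \bullet g = \mu_L \circ Th \circ g$ for the Kleisli composite of $g : B \to TK$ and $h : K \to TL$.

\begin{prop}\label{generic_compose}
	If $g$ and $h$ are generic, then so is $h \bullet g$. If $T$ is weakly cartesian, then every $\eta_K$ is generic.
\end{prop}

\begin{proof}
	Let $p : R \to S$ be a map in $\cE$, and let $a : L \to S$ and $y : B \to TR$ satisfy
	\[
		Tp \circ y = Ta \circ (h \bullet g) = \mu_S \circ T(Ta \circ h) \circ g.
	\]
	The naturality square of $\mu$ at $p$ is a weak pullback, so there is $z : B \to TTR$ with $\mu_R \circ z = y$ and $TTp \circ z = T(Ta \circ h) \circ g$. Genericity of $g$, applied to the map $Tp$ of $\cE$, gives $y' : K \to TR$ with $Tp \circ y' = Ta \circ h$ and $Ty' \circ g = z$. Genericity of $h$ then gives $b : L \to R$ with $pb = a$ and $Tb \circ h = y'$. Therefore
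	\[
		Tb \circ (h \bullet g) = \mu_R \circ Ty' \circ g = y.
	\]

	For the second claim, suppose that $a : K \to S$ and $y : K \to TR$ satisfy $Tp \circ y = Ta \circ \eta_K = \eta_S \circ a$. The naturality square of $\eta$ at $p$ gives $b : K \to R$ with $pb = a$ and $y = \eta_R \circ b = Tb \circ \eta_K$.
\end{proof}

\section{The category of partial evaluations}
\label{sec:category}

\subsection*{Orbit nerves}

We first make precise what it means to take the chains in a category up to isomorphism.

\begin{defn}
	A \emph{category with symmetries} is a small category $\cC$ with a subgroupoid $\cG$ containing all objects. Its \emph{orbit nerve} $N(\cC,\cG)$ is the simplicial set whose $n$-simplices are the functors $[n] \to \cC$, modulo natural isomorphisms with components in $\cG$.
\end{defn}

\begin{thm}\label{bar_orbit}
	Let $X$ be a bar construction for a BC monad $T$ on a countable category with weak pullbacks. Then $X$ is isomorphic, as a semi-simplicial set, to a sector of an orbit nerve. If $T$ is weakly cartesian, then $X$ is isomorphic to an orbit nerve as a simplicial set.
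\end{thm}

\begin{proof}
	The objects of $\cC$ are the triples $(K,g,a)$ consisting of a tower $K$, a generic map $g : Z \to TK$, and a map $a : K \to A$. A morphism $(K,g,a) \to (K',g',a')$ is a map $h : K' \to TK$ with
	\begin{equation}\label{morphism}
		g = h \bullet g', \qquad a' = e \circ Ta \circ h.
	\end{equation}
	By the monad and algebra laws, these form a category under Kleisli composition. Let $\cG$ consist of the morphisms of the form $\eta_K \circ \varphi$, with $\varphi : K' \to K$ an isomorphism. For them, \eqref{morphism} reads $g = T\varphi \circ g'$ and $a' = a\varphi$.

	Consider a chain of objects $x_i = (K_i,g_i,a_i)$ for $0 \le i \le n$, with morphisms $h_i : K_i \to TK_{i-1}$. (In this proof, subscripts index the chain, and each $K_i$ is a tower.) A $\cG$-isomorphism to a second chain is given by isomorphisms $\varphi_i : K'_i \to K_i$ such that
	\begin{equation}\label{chain_iso}
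		h_i \circ \varphi_i = T\varphi_{i-1} \circ h'_i, \qquad g_n = T\varphi_n \circ g'_n, \qquad a'_0 = a_0\varphi_0.
	\end{equation}
	The conditions on the other $g_i$ and $a_i$ follow from these by~\eqref{morphism}. By Proposition~\ref{generic_compose}, the classes of chains in which all $h_i$ are generic form a sector $Y$ of $N(\cC,\cG)$.

	For such a chain, put $K_{n+1} = Z$ and $h_{n+1} = g_n$, and define $c_i : K_i \to T^iA$ by
	\[
		c_0 = a_0, \qquad c_i = Tc_{i-1} \circ h_i \quad (1 \le i \le n+1).
	\]
	We call $c_{n+1} \in X_n$ the \emph{value} of the chain. Under~\eqref{chain_iso} we have $c'_i = c_i\varphi_i$ for $i \le n$, and hence $c'_{n+1} = c_{n+1}$. So the value defines a map $Y_n \to X_n$.

	\emph{Surjectivity.} Given $c_{n+1}$, apply Corollary~\ref{factorization} for $i = n+1,\ldots,1$ to write $c_i = Tc_{i-1} \circ h_i$ with $h_i$ generic. Put $g_n = h_{n+1}$ and $a_0 = c_0$, and define the other $g_i$ and $a_i$ by~\eqref{morphism}. The $g_i$ are generic by Proposition~\ref{generic_compose}, so this is a chain with the given value.

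	\emph{Injectivity.} If two chains have the same value, then Corollary~\ref{factorization} gives $\varphi_n$ with $g_n = T\varphi_n \circ g'_n$ and $c'_n = c_n\varphi_n$. Suppose that $\varphi_i$ has been found with $c'_i = c_i\varphi_i$, where $i \ge 1$. Then
	\[
		Tc'_{i-1} \circ h'_i = c'_i = Tc_{i-1} \circ (h_i\varphi_i)
	\]
	are two generic factorizations. So there is $\varphi_{i-1}$ with $h_i\varphi_i = T\varphi_{i-1} \circ h'_i$ and $c'_{i-1} = c_{i-1}\varphi_{i-1}$. Descending to $i = 0$ gives~\eqref{chain_iso}.

	\emph{Faces.} Replacing $c_i$ by $f \circ c_i$ in the recursion composes the value with $T^{n+1-i}f$. Deleting $x_0$ replaces $c_1$ by $a_1 = e \circ c_1$, so it acts on values by $T^ne = d_0$. Deleting $x_i$ for $1 \le i \le n$ replaces $c_{i+1}$ by
	\[
		Tc_{i-1} \circ (h_i \bullet h_{i+1}) = \mu_{T^{i-1}A} \circ c_{i+1},
	\]
	so it acts by $d_i$. Thus $Y \cong X$ as semi-simplicial sets.

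	If $T$ is weakly cartesian, then the generic morphisms form a subcategory containing $\cG$, and $Y$ is its orbit nerve. Repeating $x_i$ replaces $c_i$ by $Tc_i \circ \eta_{K_i} = \eta_{T^iA} \circ c_i$, so it acts on values by $s_i$.
\end{proof}

\begin{cor}\label{bar_local}
	Let $X$ be any BC bar construction. Every countable set of simplices of $X$ lies in a countable simplicial subset for which the conclusions of Theorem~\ref{bar_orbit} hold. In particular, they hold for $X$ itself if $X$ is countable.
\end{cor}

\begin{proof}
	Closing off in countably many steps, we find a countable subcategory $\cE_0 \subseteq \cE$ which contains $Z$, $e$ and the given simplices, and which has the following properties. It is closed under $T$ and contains the components of $\eta$ and $\mu$ at its objects. Each of its cospans extends to a square in $\cE_0$ which is a weak pullback in $\cE$. Each of its squares which is a weak pullback in $\cE$ is also one in $\cE_0$.

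	Then $\cE_0$ has weak pullbacks, and the restriction of $T$ preserves one weak pullback of each cospan. It therefore preserves all of them, since any two factor through each other. So $T$ is BC on $\cE_0$, and weakly cartesian if it is so on $\cE$. Now apply Theorem~\ref{bar_orbit} to the simplicial subset with $n$-simplices $\cE_0(Z,T^{n+1}A)$.
\end{proof}

\begin{remark}\label{double_cosets}
	This explains why composites are not unique. Two consecutive edges of an orbit nerve can be represented by $f : x \to y$ and $f' : y \to z$, and every $2$-simplex with this spine is represented by $(f, f'\gamma)$ for some $\gamma \in \cG(y,y)$. Let $H$ and $H'$ be the subgroups of those symmetries of $y$ which extend to symmetries of the arrows $f$ and $f'$, respectively. Then $\gamma$ and $\gamma'$ give the same $2$-simplex exactly when $\gamma' \in H'\gamma H$. So the ways of composing two partial evaluations are indexed by the double cosets $H' \backslash \cG(y,y) / H$.
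\end{remark}

\subsection*{Inner horns}

The failure of inner horn fillers was found in~\cite{CFPSbar} for the commutative monoid monad. In fact it occurs as soon as composites are not unique.

\begin{prop}\label{never_qcat}
	A BC bar construction which is a quasicategory is the nerve of a category.
\end{prop}

\begin{proof}
	For $n \ge 1$, the identity $d_{n+1}s_0 = s_0d_n$ on $X_n$ is induced by the naturality square of $\mu$ at $T^{n-1}\eta_A$, which is a weak pullback. So if $z \in X_{n+1}$ has $d_{n+1}z$ in the image of $s_0$, then $z$ is in the image of $s_0$.

	Spines have fillers in a quasicategory, so it suffices to show by induction on $n \ge 2$ that $n$-simplices $u,v$ with the same spine are equal. Their faces $d_0$ and $d_n$ agree, by assumption for $n = 2$ and by induction otherwise. For $n \ge 3$, all of their edges except possibly $\{0,n\}$ then agree, and so do their inner faces, again by induction. In either case, $d_iu = d_iv$ for $i \ne n-1$.

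	We therefore obtain a horn $\Lambda^{n+1}_n \to X$ from the faces of $s_0u$ by replacing $d_1s_0u = u$ with $v$. A filler $z$ has $d_{n+1}z = s_0d_nu$, so $z$ is in the image of $s_0$. Hence $u = d_0z = d_1z = v$.
\end{proof}

\section{Poset completeness and orbit complexes}
\label{sec:posets}

\subsection*{Gated embeddings}

Inner span completeness concerns two chains whose union is again a chain. We now allow the union to be a poset, and iterate.

\begin{defn}
	An induced subposet $P \subseteq Q$ is \emph{gated} if for every $q \in Q$, the set $\{p \in P \mid p \le q\}$ is empty or has a greatest element $q^-$, and the set $\{p \in P \mid p \ge q\}$ is empty or has a least element $q^+$.
\end{defn}

If $P \subseteq Q$ and $Q \subseteq Q'$ are gated, then so is $P \subseteq Q'$, as one sees by taking nearest elements first in $Q$ and then in $P$. Let $\Gat$ be the category of nonempty finite posets and embeddings with gated image. Every finite chain in a poset is gated, so the coface maps of $\Delta$ form a full subcategory of $\Gat$.

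Suppose that $P = Q_1 \cap Q_2$ is nonempty and gated in the finite posets $Q_1$ and $Q_2$. Their \emph{amalgam} is $Q = Q_1 \cup Q_2$ with the order generated by the two given ones. It induces the given order on each $Q_i$, and for $a \in Q_i \setminus P$ and $b \in Q_j \setminus P$ with $i \ne j$, we have $a < b$ if and only if $a < p < b$ for some $p \in P$.

\begin{lemma}\label{amalgam}
	Both $Q_1$ and $Q_2$ are gated in $Q$, and $N(Q_1) \cup N(Q_2) \subseteq N(Q)$ is inner anodyne.
\end{lemma}

\begin{proof}
	An element of $Q_1$ lies below $b \in Q_2 \setminus P$ exactly when $b^- \in P$ exists and the element lies below $b^-$. Together with the symmetric statements, this proves the first claim.

	Call a chain $\sigma \subseteq Q$ \emph{mixed} if it lies in neither $Q_1$ nor $Q_2$. In that case, let $a < b$ be the first pair of consecutive elements of $\sigma \setminus P$ which lie in different $Q_i$, and put $m(\sigma) = a^+ \in P$. Then $a < m(\sigma) < b$. All elements of $\sigma$ strictly between $a$ and $b$ are in $P$, hence at least $a^+$. So $\sigma \cup \{m(\sigma)\}$ is a chain with $m(\sigma)$ as an inner vertex. Note that $m(\sigma)$ depends only on $\sigma \setminus P$.

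	Attach the mixed chains $\tau$ with $m(\tau) \in \tau$ one at a time, in lexicographic order of $(|\tau \setminus P|, |\tau|)$. A face of $\tau$ omitting a vertex outside $P$ is either not mixed or has fewer vertices outside $P$, so it is already present. So is a face omitting a vertex of $P$ other than $m(\tau)$. If the remaining face $\tau \setminus \{m(\tau)\}$ lay in an earlier $\tau'$, then $\tau' \setminus P = \tau \setminus P$. This would give $m(\tau') = m(\tau)$ and $\tau \subseteq \tau'$, contrary to the ordering. Thus each $\tau$ is attached along an inner horn.
\end{proof}

\begin{defn}
	A semi-simplicial set is \emph{poset complete} if it extends to a presheaf $\Phi$ on $\Gat$ such that for every amalgam, the map
	\[
		\Phi(Q) \longrightarrow \Phi(Q_1) \times_{\Phi(P)} \Phi(Q_2)
	\]
	is surjective. A simplicial set is poset complete if its underlying semi-simplicial set is.
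\end{defn}

By~\cite[Corollary~3.4]{CFPS}, a square of coface maps is a pushout in $\Delta$ exactly when it is a pushout of sets in which the two faces cover the spine. Such a square is an amalgam, so poset completeness implies inner span completeness.

\subsection*{From categories to posets}

\begin{prop}\label{nerve_complete}
	Every sector of an orbit nerve is poset complete.
\end{prop}

\begin{proof}
	Let the sector of $N(\cC,\cG)$ be given by $V$ and $M$. Let $\Phi(P)$ be the set of functors $P \to \cC$ which send elements into $V$ and strict relations into $M$, modulo natural isomorphisms with components in $\cG$. On chains, this recovers the sector.

	Suppose that such functors $f_1$ on $Q_1$ and $f_2$ on $Q_2$ have isomorphic restrictions to $P$. After conjugating $f_2$ by this isomorphism at the elements of $P$, we may assume that the restrictions are equal. By Lemma~\ref{amalgam}, they have a common extension $Q \to \cC$. Each new relation factors as $a < p < b$, so it is sent into $M$.
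\end{proof}

\begin{prop}\label{complete_orbit}
	Every countable poset complete semi-simplicial set $X$ is isomorphic to $\Ord(P)/G$ for a countable poset $P$.
\end{prop}

\begin{proof}
	Replace $\Gat$ by a skeleton. By closing the simplices of $X$ under restriction and under a choice of amalgams, we may assume that $\Phi$ has countable values. Let $\cD$ be the opposite of the category whose objects are pairs $(Q,\phi)$ with $\phi \in \Phi(Q)$, and whose morphisms are the gated embeddings along which the elements restrict. Then $\cD$ is countable, and the constant functor $\cD \to \Set$ with value $1$ has amalgamation. We apply Lemma~\ref{fraisse} to this functor.

	A tower $U$ in $\cD$ is a sequence of gated embeddings $Q_0 \subseteq Q_1 \subseteq \cdots$ with compatible elements of $\Phi$. Let $P_U$ be the union. Restricting these elements labels every strict chain of $P_U$ by a simplex of $X$, compatibly with faces. A map $U \to ([n],x)$ in $\widehat{\cD}$ is precisely a strict chain of $P_U$ with label $x$, and an isomorphism of towers induces a label-preserving isomorphism of posets.

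	Let $P$ be the disjoint union of the $P_U$, with one generic tower $U$ from each isomorphism class, and let $G$ be the group of label-preserving automorphisms of $P$. The labelling $\Ord(P)/G \to X$ is surjective by Lemma~\ref{fraisse}(a) and injective by Lemma~\ref{fraisse}(b). In particular, different summands have disjoint sets of vertex labels, so $P$ is countable.
\end{proof}

\subsection*{From posets to monads}

For the converse, free monads are enough.

\begin{lemma}\label{free_monad}
	If $H : \Set \to \Set$ is finitary and preserves weak pullbacks, then the free monad $T$ on $H$ is weakly cartesian.
\end{lemma}

\begin{proof}
	We have $T = \operatorname{colim}_k T_k$, where $T_0 = \id$ and $T_{k+1} = \id + HT_k$. Weak pullbacks of sets are stable under coproducts and directed colimits, so $T$ preserves them. Since $T \cong \id + HT$, both $\eta$ and the structure map $\iota : HT \to T$ are coproduct inclusions, hence cartesian. Finally, $\mu$ is the colimit of the maps $\mu_k : T_kT \to T$ given by $\mu_0 = \id$ and $\mu_{k+1} = [\id, \iota \circ H\mu_k]$. These are weakly cartesian by induction, and therefore so is $\mu$.
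\end{proof}

\begin{prop}\label{universal}
	Let a group $G$ act on a poset $P$. There is a finitary weakly cartesian monad $T$ on $\Set$, countable if $P$ is, such that $N(P)/G$ is a full simplicial subset of the bar construction of the terminal $T$-algebra.
\end{prop}

\begin{proof}
	Let $\mathcal{B}$ be the Boolean algebra of subsets of $P$ generated by the principal down-sets. Define
	\[
		F(S) = \{\, u : P \to S \mid u \text{ has finite image and all fibres in } \mathcal{B} \,\}/G.
	\]
	Before taking the quotient, this functor is finitary and preserves pullbacks. So $F$ is finitary and preserves weak pullbacks, and in particular injections and inverse images. Let $T$ be the free monad on $1 + F$, which is weakly cartesian by Lemma~\ref{free_monad}, and countable if $P$ is. Its bar construction $X_n = T^{n+1}1$ satisfies
	\[
		X_n = \eta(X_{n-1}) \sqcup \{c\} \sqcup \iota F(X_n),
	\]
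	where $X_{-1} = \{*\}$ and $c$ is the constant. All simplicial operators are homomorphisms of $T$-algebras. They therefore preserve $c$, and $\iota : F(X) \to X$ is an injective simplicial map. For $y \in X_{n-1}$, the vertices of $\eta(y)$ are those of $y$, followed by the vertex $w = \eta(*)$.

	Let $I_n$ be the set of $n$-simplices with first vertex $c$ or $w$. None of them is in the image of $\iota$. By induction, $I_n$ thus consists of the $\eta^k(c)$ for $0 \le k \le n$, together with $\eta^{n+1}(*)$. Their vertex sequences are all the sequences $(c,\ldots,c,w,\ldots,w)$, each occurring once. So $I$ is the full simplicial subset on $c$ and $w$, and $I \cong \Delta^1$.

	We claim that $\iota F(I)$ is also full. Suppose that all vertices of $x \in X_n$ lie in $\iota F(I_0)$. The last vertex is neither $c$ nor $w$, so $x = \iota(u)$ with $u \in F(X_n)$. Now $I_n$ is the inverse image of $I_0$ under the first vertex map, and $F$ preserves this inverse image. Hence $u \in F(I_n)$.

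	Finally, $F(\Delta^1) \cong N(\mathcal{B})/G$, where $\mathcal{B}$ is ordered by inclusion. Sending an element to its principal down-set is an equivariant order embedding $P \to \mathcal{B}$, which exhibits $N(P)/G$ as a full simplicial subset of $N(\mathcal{B})/G$.
\end{proof}

\subsection*{The characterization}

We can now combine these results.

\begin{thm}\label{main}
	The following are equivalent for a countable semi-simplicial set $X$:
	\begin{enumerate}
		\item $X$ is isomorphic to a sector of a BC bar construction.
		\item $X$ is isomorphic to a sector of an orbit nerve.
		\item $X$ is poset complete.
		\item $X \cong \Ord(P)/G$ for a group $G$ acting on a countable poset $P$.
		\item $X$ is isomorphic to a sector of the bar construction of the terminal algebra of a countable finitary weakly cartesian monad on $\Set$.
	\end{enumerate}
	In particular, every countable BC bar construction is an orbit complex, and every BC bar construction is a directed union of orbit complexes.
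\end{thm}

\begin{proof}
	Assume (a). By Corollary~\ref{bar_local}, $X$ lies in a simplicial subset of the bar construction which is a sector of an orbit nerve. Since $X$ is a sector of that subset, (b) follows. The implications (b)$\Rightarrow$(c)$\Rightarrow$(d)$\Rightarrow$(e) follow from Propositions~\ref{nerve_complete}, \ref{complete_orbit} and~\ref{universal}, and (e)$\Rightarrow$(a) is trivial. For the last sentence, apply (b)$\Rightarrow$(d) to the subsets given by Corollary~\ref{bar_local}.
\end{proof}

Degeneracies must be disregarded in (d). In $N(P)/G$, no degenerate edge is a composite of nondegenerate ones, whereas the bar construction for the monad of $\Gamma$-sets, with $\Gamma$ a group, is the nerve of a groupoid.

\section{Filler conditions beyond inner spans}
\label{sec:fillers}

We say that $X$ \emph{has fillers} for an inclusion $S \subseteq S'$ if every map $S \to X$ extends to $S'$. The inclusions which express composition are those for which no proper sector of $S'$ contains $S$. For these, Theorem~\ref{main} reduces questions about monads to questions about group actions.

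\begin{cor}
	Let $S \subseteq S'$ be countable semi-simplicial sets such that no proper sector of $S'$ contains $S$. Then all BC bar constructions have fillers for $S \subseteq S'$ if and only if all orbit complexes of countable posets do.
\end{cor}

\begin{proof}
	A map from $S$ to a BC bar construction lands in such an orbit complex, by Corollary~\ref{bar_local} and Theorem~\ref{main}. Conversely, such an orbit complex $X$ is a sector of a BC bar construction $Y$. If $S' \to Y$ extends $S \to X$, then the preimage of $X$ is a sector containing $S$, and hence all of $S'$.
\end{proof}

\subsection*{Acyclic configurations}

An \emph{acyclic configuration} in $\Delta^n$ is a simplicial complex $S$ with vertex set $[n]$ whose maximal simplices can be listed as $C_1,\ldots,C_m$ so that, for each $k > 1$, the set $C_k \cap (C_1 \cup \cdots \cup C_{k-1})$ is nonempty and lies in some $C_j$ with $j < k$~\cite[Theorem~5.5 and Definition~5.7]{CFPS}. Let $Q(S)$ be the set $[n]$ with the partial order generated by the edges of $S$, each directed from its smaller to its larger vertex.

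\begin{thm}\label{new_fillers}
	Poset complete simplicial sets and BC bar constructions have fillers for $S \subseteq N(Q(S))$, for every acyclic configuration $S$.
\end{thm}

\begin{proof}
	By Corollary~\ref{bar_local} and Proposition~\ref{nerve_complete}, it suffices to treat a poset complete $X$. A map $S \to X$ gives compatible elements $x_k \in \Phi(C_k)$. Let $Q_k$ be the poset generated by the chains $C_1,\ldots,C_k$. The set $C_k \cap Q_{k-1}$ lies in an earlier $C_j$, so it is a chain in $Q_{k-1}$, and $Q_k$ is the amalgam of $Q_{k-1}$ and $C_k$ over it.

	Suppose that $\phi_{k-1} \in \Phi(Q_{k-1})$ restricts to $x_1,\ldots,x_{k-1}$. It agrees with $x_k$ on $C_k \cap Q_{k-1}$, because $x_j$ does. So the two extend to some $\phi_k \in \Phi(Q_k)$. Restricting $\phi_m$ to the chains of $Q_m = Q(S)$ gives the filler.
\end{proof}

If $S$ contains the spine, then $N(Q(S)) = \Delta^n$, and these are the fillers which characterize inner span completeness by~\cite[Theorem~5.14]{CFPS}. We show next that the other cases carry more information.

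\subsection*{Completeness for squares}

A \emph{three-point system} is a presheaf $Y$ of nonempty sets on the subsets of $\{0,2,4\}$, with $Y(\emptyset)$ a point, such that all maps $Y(I \cup J) \to Y(I) \times_{Y(I \cap J)} Y(J)$ are surjective. It determines a four-dimensional simplicial set
\[
	X(Y)_n = \{\, (\alpha,y) \mid \alpha : [n] \to [4] \text{ monotone},\; y \in Y(I_\alpha) \,\}, \qquad I_\alpha = \im(\alpha) \cap \{0,2,4\},
\]
where the simplicial operators act by precomposition and restriction.

\begin{lemma}\label{all_squares}
	If a square in $\Delta$ is sent to a weak pullback by all bar constructions of weakly cartesian monads on $\Set$, then it is also sent to a weak pullback by $X(Y)$. Moreover, $X(Y)$ sends all pushouts in $\Delta$ to weak pullbacks, so it is inner span complete.
\end{lemma}

\begin{proof}
	For the cartesian monad $\N \times -$ and the algebra $\N$ under addition, the $n$-simplices of the bar construction are the $(n+2)$-tuples of natural numbers. Taking partial sums identifies those of total $k$ with $\Delta^k$, and these are the connected components. For both claims, we may therefore assume that every $\Delta^k$ sends the square to a weak pullback.

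	Write the square as $hf = h'f'$. Let $(\alpha,y)$ and $(\alpha',y')$ be simplices which agree after restriction along $f$ and $f'$. We claim that $\im(\alpha) \cap \im(\alpha') = \im(\alpha f)$. If not, there are $u$ and $u'$ with $\alpha(u) = \alpha'(u') = j \notin \im(\alpha f)$, and by symmetry we can assume $h(u) \le h'(u')$. The maps $d^j\alpha$ and $d^{j+1}\alpha'$ to $[5]$ still agree after restriction, so they equal $\gamma h$ and $\gamma h'$ for some monotone $\gamma$. Then $j+1 = \gamma h(u) \le \gamma h'(u') = j$, a contradiction.

	Thus $y$ and $y'$ agree on $I_\alpha \cap I_{\alpha'}$ and have a common extension to $I_\alpha \cup I_{\alpha'}$. Choose a monotone $\beta$ with $\beta h = \alpha$ and $\beta h' = \alpha'$. All restriction maps of $Y$ are surjective, so we can extend further to $I_\beta$ and obtain the required simplex.
\end{proof}

\begin{thm}\label{no_squares}
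	There is a finite simplicial set which has all the completeness properties in Lemma~\ref{all_squares}, but lacks one of the fillers in Theorem~\ref{new_fillers}. In particular, inner span completeness does not imply poset completeness.
\end{thm}

\begin{proof}
	Let $L$ be a finite loop, that is, a set with a unital multiplication whose left and right translations are bijective. Let $Y$ be a point on singletons and a copy of $L$ on each pair, and put
	\[
		Y(\{0,2,4\}) = \{\, (\ell_{02},\ell_{24},\ell_{04}) \in L^3 \mid \ell_{04} = \ell_{02}\ell_{24} \,\}.
	\]
	Any two coordinates can be prescribed, so this is a three-point system.

	Let $S$ have the vertices $0 < 0' < 1 < 2 < 2' < 3 < 4 < 4'$ and the maximal simplices $01234$, $0'1234$, $012'34$ and $01234'$. This is an acyclic configuration, and $Q(S)$ is the poset
	\[
		\{0,0'\} < 1 < \{2,2'\} < 3 < \{4,4'\},
	\]
	with the elements in each pair incomparable. Given $u,v,w \in L$, define a map $S \to X(Y)$ which forgets the primes on vertices and has the labels
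	\begin{align*}
		(\ell_{02},\ell_{24},\ell_{04}) & = (1,v,v), & (\ell_{0'2},\ell_{24},\ell_{0'4}) & = (u,v,uv), \\
		(\ell_{02'},\ell_{2'4},\ell_{04}) & = (v,1,v), & (\ell_{02},\ell_{24'},\ell_{04'}) & = (1,vw,vw).
	\end{align*}
	In a filler, the triangle $0'2'4$ forces $\ell_{0'2'} = uv$, and the triangle $02'4'$ forces $\ell_{2'4'} = w$. The triangles $0'24'$ and $0'2'4'$ then give
	\[
		u(vw) = \ell_{0'4'} = (uv)w.
	\]
	So it is enough to take a non-associative loop, for instance one of order five.
\end{proof}

The condition appearing in this proof is the classical quadrangle criterion for a Latin square to come from a group.

\subsection*{Finite sets of filler conditions}

\begin{thm}\label{no_finite}
	Let $\mathcal{F}$ be a finite set of inclusions of finite simplicial sets for which $N(P)/G$ has fillers whenever a group $G$ acts on a countable poset $P$. Then there is a finite four-dimensional simplicial set which has fillers for $\mathcal{F}$ and all the completeness properties in Lemma~\ref{all_squares}, but is not poset complete.
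\end{thm}

\begin{proof}
	For a set $\Gamma$ of at least two colours, let $\mathcal{K}_\Gamma$ be the class of finite linear orders whose two-element subsets are coloured from $\Gamma$ without monochromatic triangles. Let $Y_\Gamma(I)$ be the set of isomorphism classes of surjections from $I$ onto a member of $\mathcal{K}_\Gamma$. This is a three-point system. The only nontrivial case is that of two non-collapsed pairs with one point in common, where we amalgamate the orders and give the new pair a colour different from that of the first.

	The class $\mathcal{K}_\N$ has amalgamation, since new pairs can be given distinct unused colours. Let $\Omega$ be its Fra\"iss\'e limit~\cite{Fraisse}, so that $Y_\N(I) = \Omega^I/\operatorname{Aut}(\Omega)$. Let $P$ be the ordinal sum of the antichains $\Omega$, $1$, $\Omega$, $1$, $\Omega$. Then $X(Y_\N) \cong N(P)/\operatorname{Aut}(\Omega)$, and this has fillers for $\mathcal{F}$.

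	Choose a finite $\Gamma \subseteq \N$ with $|\Gamma| \ge 2$ and $|\Gamma| \ge |S'_1|$ for all $S \subseteq S'$ in $\mathcal{F}$. A map $S \to X(Y_\Gamma)$ extends to a map $S' \to X(Y_\N)$, which uses at most $|S'_1|$ colours. Some permutation of $\N$ fixes the colours used on $S$ and moves all colours used on $S'$ into $\Gamma$. Applying it shows that $X(Y_\Gamma)$ has fillers for $\mathcal{F}$.

	It remains to see that $X(Y_\Gamma)$ lacks one of the fillers in Theorem~\ref{new_fillers}. Take vertices $a_1,\ldots,a_r,p,b_1,\ldots,b_r,q,c_1,\ldots,c_r$ in this order, and the simplices
	\[
		\sigma_i = \{a_i,p,b_i,q,c_i\}, \qquad \tau_i = \{a_i,p,b_{i+1},q\}.
	\]
	The listing $\sigma_1,\tau_1,\sigma_2,\ldots,\tau_{r-1},\sigma_r$ shows that they form an acyclic configuration. Map $a_i,p,b_i,q,c_i$ to $0,1,2,3,4$. Label each $\sigma_i$ by the one-point structure, and each $\tau_i$ by a strictly increasing pair.

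	A filler would label every triangle $a_ib_jc_k$. Let $\ell(i,j)$ be the label of $a_ib_j$, regarded as the isomorphism type of an ordered pair of points. In the label of $a_ib_jc_j$ the last two points coincide, so $a_ic_j$ also has type $\ell(i,j)$. In the label of $a_ib_ic_j$ the first two points coincide, so $b_ic_j$ has this type too. Hence the three edges of $a_ib_jc_k$ have the types $\ell(i,j)$, $\ell(j,k)$ and $\ell(i,k)$. By transitivity, $\ell(i,j)$ is strictly increasing for all $i < j$. Its colour then defines a $\Gamma$-colouring of the pairs in $\{1,\ldots,r\}$ without monochromatic triangles. For large $r$, this contradicts Ramsey's theorem.
\end{proof}

\section{Cartesian lifts of monads}
\label{sec:lifts}

So far we have found symmetries for one algebra at a time. For finitary monads on $\Set$, they can be organized into a single monad on groupoids.

A commutative square of groupoids is a \emph{homotopy pullback} if its comparison functor to the iso-comma groupoid is an equivalence, or equivalently if it induces equivalences on all homotopy fibres. The functor $\pi_0 : \Gpd \to \Set$ of isomorphism classes sends homotopy pullbacks to weak pullbacks.

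\begin{defn}
	A $2$-monad $\wT$ on $\Gpd$ is \emph{cartesian} if it preserves homotopy pullbacks and the naturality squares of its multiplication and unit are homotopy pullbacks. A monad $T$ on $\Set$ is its \emph{shadow} if there is a natural isomorphism $\pi_0\wT \cong T\pi_0$ compatible with the multiplications and units. The \emph{non-unital} versions of these notions omit all reference to units.
\end{defn}

For a Stone space $K$ and a set $S$, let $C(K,S)$ be the set of locally constant maps $K \to S$.

\begin{thm}\label{lift}
	Let $T$ be a countable finitary monad on $\Set$. Then:
	\begin{enumerate}
		\item $T$ is weakly cartesian if and only if it is the shadow of a cartesian $2$-monad.
		\item $T$ is BC if and only if it is the shadow of a non-unital cartesian $2$-monad.
	\end{enumerate}
	In either case, there are metrizable Stone spaces $K_\tau$ and groups $G_\tau$ of homeomorphisms such that, naturally in $S$,
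	\begin{equation}\label{normal_form}
		TS \;\cong\; \coprod_{\tau \in T1} C(K_\tau,S)/G_\tau.
	\end{equation}
\end{thm}

\subsection*{Operations with Stone arities}

An \emph{operation} of $T$ is a Stone space $K$ together with a natural transformation $t : C(K,-) \to T$. An isomorphism $(K,t) \to (K',t')$ is a homeomorphism $\varphi : K \to K'$ with $t'(a) = t(a\varphi)$ for all $a$.

Let $(K,t)$ be an operation and $(L_k,s_k)_{k \in K}$ a locally constant family of operations. Then $K \ltimes L = \{(k,l) \mid l \in L_k\}$ is a Stone space, namely the finite disjoint union of the products $U \times L_U$, where $U$ runs through a clopen partition of $K$ on whose blocks the family is constant. We define \emph{substitution} by
\begin{equation}\label{substitution}
	(t \ltimes s)(a) = \mu_S\Big( t\big( k \mapsto s_k(a(k,-)) \big) \Big) \qquad \text{for } a \in C(K \ltimes L,S).
\end{equation}
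The argument of $t$ is locally constant by compactness. By naturality and the monad laws, substitution is associative and has the unit $(1,\eta)$, up to the evident identifications of spaces.

\begin{lemma}\label{operations}
	Let $T$ be a countable finitary BC monad, and let $\Op$ be the class of operations $(K,t)$ with $K$ metrizable and $t$ weakly cartesian. Then:
	\begin{enumerate}
		\item Every element of $TS$ equals $t(a)$ for some $(K,t) \in \Op$ and $a \in C(K,S)$.
		\item If $t(a) = t'(a')$ with $(K,t),(K',t') \in \Op$, then there is an isomorphism of operations $\varphi$ with $a'\varphi = a$.
		\item $\Op$ is closed under substitution.
	\end{enumerate}
\end{lemma}

\begin{proof}
	The restriction of $T$ to a skeleton of finite sets satisfies the hypotheses of Lemma~\ref{fraisse}. Towers of finite sets are equivalent to metrizable Stone spaces, and by the Yoneda lemma an element of $\lim_i TK_i$ is a natural transformation $C(K,-) \to T$. The element is generic exactly when the naturality squares at maps of finite sets are weak pullbacks. Both functors are finitary, so this then holds at all maps. We obtain (a) and (b) for finite $S$, and finitarity extends them to all $S$.

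	For (c), the transformation~\eqref{substitution} is the composite
	\[
		\prod_U C\big(U,C(L_U,S)\big) \longrightarrow \prod_U C(U,TS) = C(K,TS) \xrightarrow{\;t\;} TTS \xrightarrow{\;\mu\;} TS.
	\]
	The first map is weakly cartesian in $S$ because finite products and the functors $C(U,-)$ preserve weak pullbacks. The other two are weakly cartesian by assumption.
\end{proof}

\begin{prop}\label{build_lift}
	Let $T$ be a monad on $\Set$, and let $\Op$ be an isomorphism-closed class of operations on spaces of cardinality at most $|\R|$ with the three properties in Lemma~\ref{operations}. Then $T$ has the form~\eqref{normal_form} with spaces from $\Op$, and it is the shadow of a non-unital cartesian $2$-monad. If $(1,\eta) \in \Op$, then it is the shadow of a cartesian $2$-monad.
\end{prop}

\begin{proof}
	Properties (a) and (b) for $S = 1$ identify $T1$ with the set of isomorphism classes in $\Op$. For general $S$ they give~\eqref{normal_form}, where $G_\tau$ is the automorphism group of the operation belonging to $\tau$.

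	To make substitution strict, we use only those operations whose underlying set is a prefix-free set of finite words over $\R$. Every operation in $\Op$ is isomorphic to one of them. We realize the pair $(k,l)$ as the concatenation $kl$, which is injective and again yields a prefix-free set, and we realize the unit on the empty word. Substitution is then strictly associative and unital.

	For a groupoid $\X$, let $\wT\X$ have as objects the triples $(K,t,x)$, where $(K,t)$ is such an operation and $x$ is a locally constant map from $K$ to the objects of $\X$. A morphism $(K,t,x) \to (K',t',x')$ is an isomorphism of operations $\varphi$ together with a locally constant family of morphisms $x(k) \to x'(\varphi k)$. This is a $2$-functor. Define the multiplication by
	\[
		\big(K,t,(L_k,s_k,x_k)_k\big) \longmapsto \big(K \ltimes L,\; t \ltimes s,\; (k,l) \mapsto x_k(l)\big).
	\]
	On morphisms, it assembles $\varphi$ and a locally constant family of isomorphisms $\psi_k : L_k \to L'_{\varphi k}$ into the homeomorphism $(k,l) \mapsto (\varphi k,\psi_k l)$, which is an isomorphism of operations by~\eqref{substitution}. If $(1,\eta) \in \Op$, define the unit by $x \mapsto (1,\eta,x)$. The monad laws are those of substitution.

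	The projection $\wT\X \to \wT1$ is an isofibration, and its fibre over $(K,t)$ is the groupoid $C(K,\X)$ of locally constant families. As a filtered colimit of finite powers, $C(K,-)$ preserves homotopy pullbacks. Since homotopy pullbacks can be checked fibrewise over $\wT1$, so does $\wT$.

	The projection $\wT\wT\X \to \wT\wT1$ is also an isofibration. The multiplication induces on its fibres the maps
	\[
		\prod_U C\big(U,C(L_U,\X)\big) \longrightarrow C(K \ltimes L,\X),
	\]
	which are isomorphisms by compactness. Similarly, the unit induces the isomorphism $\X \to C(1,\X)$. So the naturality squares at $\X \to 1$ are homotopy pullbacks, and the others follow by cancellation.

	Finally, send $(K,t,x)$ to $t([x]) \in T\pi_0\X$, where $[x] : K \to \pi_0\X$ records the isomorphism classes. This defines a natural map $\pi_0\wT\X \to T\pi_0\X$. It is surjective by (a). It is injective by (b), since two locally constant families which are pointwise isomorphic admit a locally constant family of isomorphisms. It respects the multiplications by~\eqref{substitution}, and the units by construction.
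\end{proof}

\begin{proof}[Proof of Theorem~\ref{lift}]
	Lemma~\ref{operations} and Proposition~\ref{build_lift} give~\eqref{normal_form} and both ``only if'' directions, since $(1,\eta) \in \Op$ exactly when $\eta$ is weakly cartesian. Conversely, a pullback of sets is a homotopy pullback of discrete groupoids. So the image of a pullback under a shadow, and each relevant naturality square, is $\pi_0$ of a homotopy pullback, hence a weak pullback.
\end{proof}

\subsection*{Uncountable monads}

\begin{cor}
	A finitary monad on $\Set$ is weakly cartesian if and only if it is a directed union of finitary submonads which are shadows of cartesian $2$-monads.
\end{cor}

\begin{proof}
	If $T$ is a directed union of finitary submonads $T_i$, then $TT = \operatorname{colim}_i T_iT_i$, and the weak pullback conditions pass to the union.

	Conversely, for a finitary monad these conditions need only be checked on finite sets, where they require a witness for each compatible pair of elements. A countable finitary submonad has countably many such pairs, and a witness in $T$ involves finitely many elements of the sets $Tn$. Adjoining witnesses and iterating, we find that every countable finitary submonad lies in a countable finitary weakly cartesian one. Theorem~\ref{lift} applies to these.
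\end{proof}

Passing to unions is necessary. A commutative monoid $M$ is a \emph{conical refinement monoid} if a sum vanishes only when its terms do, and any two finite decompositions of an element have a common refinement. A \emph{V-measure} is a finitely additive map $m$ from a Boolean algebra to $M$ which vanishes only at $0$, such that every decomposition $m(b) = \alpha + \beta$ comes from a partition of $b$. Wehrung~\cite{Wehrung} constructed a conical refinement monoid $M$ of cardinality $\aleph_2$ with an element $u$ that is not the total mass of any V-measure.

\begin{prop}
	There is a finitary weakly cartesian monad on $\Set$ which is not the shadow of a cartesian $2$-monad.
\end{prop}

\begin{proof}
	With $M$ and $u$ as above, let $F(S)$ be the set of finitely supported maps $S \to M$ with sum $u$. This functor preserves weak pullbacks since $M$ is a conical refinement monoid~\cite{GS}. So the free monad $T$ on $F$ is weakly cartesian by Lemma~\ref{free_monad}. As $F$ preserves inverse images, $F(S)$ is the fibre of $TS \to T1$ over the unique element of $F(1)$.

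	Suppose that $T$ is the shadow of a cartesian $\wT$, and let $\Lambda(S)$ be the homotopy fibre of $\wT S \to \wT1$ at an object representing this element. Then $\Lambda$ preserves homotopy pullbacks and, up to equivalence, the terminal object. Since the diagonal of a set $S$ is monic, the diagonal of $\Lambda(S)$ is fully faithful, so $\Lambda(S)$ is equivalent to a set. Thus $\pi_0\Lambda$ preserves finite limits, and on finite sets it is $C(K,-)$ for a Stone space $K$. The induced map $t : C(K,-) \to F$ is weakly cartesian, as its naturality squares come from homotopy pullbacks.

	For a clopen $U \subseteq K$ with indicator $\chi_U$, put $m(U) = t(\chi_U)(1)$. By naturality, $m$ is additive with total mass $u$. The weak pullback at $\{0\} \subseteq \{0,1\}$ shows that $m$ vanishes only on the empty set. The one at a surjection $\{0,1,2\} \to \{0,1\}$ identifying $1$ and $2$ shows that decompositions of $m(U)$ come from partitions of $U$. So $m$ is a V-measure, a contradiction.
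\end{proof}

\section{Examples of lifts and of poset completeness}
\label{sec:examples}

\subsection*{Commutative monoids and semilattices}

\begin{ex}
	For the commutative monoid monad, the operations of Lemma~\ref{operations} are the finite discrete spaces $K$ with $t(a) = \sum_k a(k)$, and~\eqref{normal_form} is the usual formula $\coprod_n S^n/\Sigma_n$. The $n$-simplices in the bar construction of the terminal algebra are the isomorphism classes of chains of $n$ maps of finite sets. The different composites of two edges are indexed by double cosets in a symmetric group, as in Remark~\ref{double_cosets}.
\end{ex}

\begin{ex}
	For the finite powerset monad, which is BC, the operations are the empty space and the Cantor space, with $t(a)$ the image of $a$. The latter is weakly cartesian because a nonempty clopen set can be cut into any finite positive number of nonempty clopen pieces. The group in~\eqref{normal_form} is the full homeomorphism group.
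\end{ex}

\subsection*{Probability distributions}

The monad $D$ of finitely supported probability distributions is not countable, but Proposition~\ref{build_lift} applies to it directly.

\begin{ex}
	Call a subset of $[0,1)^\N$ a \emph{box} if it is a product of nonempty intervals $[a,b)$, all but finitely many of them equal to $[0,1)$. Let $K$ be the Stone space of the algebra of finite unions of boxes, with volume as a finitely additive measure on its clopen sets. It has cardinality $|\R|$. Sending $a \in C(K,S)$ to its distribution defines an operation of $D$, and we let $\Op$ be its isomorphism class.

	Every box is a copy of $K$ with rescaled measure, and $K$ can be cut into finitely many boxes of any prescribed positive masses with sum one. So a finite disjoint union of rescaled copies of $K$ is again a rescaled copy, and in particular so is every nonempty clopen set. Together with $K \times K \cong K$, this gives the three properties in Lemma~\ref{operations}. Hence $D$ is the shadow of a non-unital cartesian $2$-monad, in which a distribution is replaced by a random variable and the symmetries are measure-preserving homeomorphisms of the sample space.
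\end{ex}

\subsection*{Quasicategories}

The following strengthens~\cite[Proposition~6.2]{CFPS}, which says that quasicategories are inner span complete.

\begin{prop}
	Every quasicategory is poset complete. Hence every countable quasicategory is, as a semi-simplicial set, an orbit complex and a sector of the bar construction of a weakly cartesian monad.
\end{prop}

\begin{proof}
	Let $\Phi(P)$ be the set of simplicial maps $N(P) \to X$, and apply Lemma~\ref{amalgam} and Theorem~\ref{main}.
\end{proof}

This is consistent with Proposition~\ref{never_qcat}, which concerns a whole bar construction and uses its degeneracies.

\subsection*{Symmetric simplicial sets}

\begin{ex}
	Let $X$ be a presheaf on nonempty finite sets which sends pushouts of two injections to weak pullbacks. An amalgam of posets is such a pushout on underlying sets, so evaluating $X$ on the underlying set of a poset shows that $X$ is poset complete. This covers the simplicial sets of finite metrics, of joint distributions and of database tables in~\cite[Section~6]{CFPS}. All of them therefore have the fillers of Theorem~\ref{new_fillers}.
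\end{ex}

\end{document}
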